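\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Aa}[1]{A_{(\alpha,#1)}}
\newcommand{\Sa}[1]{\Sigma_{(\alpha,#1)}}
\newcommand{\Pa}[1]{\Pi_{(\alpha,#1)}}
\newcommand{\ev}{\models^{*}}
\DeclareMathOperator{\OD}{OD}
\DeclareMathOperator{\Lp}{Lp}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}
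\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\medskip}
\newcommand{\claim}[2]{\smallskip\noindent\textbf{Claim #1.} \emph{#2}\smallskip}

\begin{document}

\title{Mouse Sets at Every Projective-like Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume that determinacy holds in $L(\R)$. For a projective-like ordinal
$\alpha$, let $\Aa n$ be the set of reals which are definable from a countable
ordinal at the $n$th level of the projective hierarchy built over
$\Sigma_1(J_\alpha(\R))$. Rudominer conjectured that each of these sets is the
set of reals of a mouse. We prove the conjecture for all $\alpha$ and all $n$.
Most of the work concerns the case in which $\alpha$ immediately follows a
strong gap, where there are new $\Sigma_1$ truths but no new mice to witness them.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

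This paper settles a conjecture of M.~Rudominer. We first recall the results
which suggested it.

A set of reals is a \emph{mouse set} if it is $\R\cap M$ for some countable
iterable premouse $M$. Martin, Steel and Woodin showed that the reals which are
$\Delta^1_{n+2}$ in a countable ordinal are the reals of $M_n$. Steel and Woodin
showed that the reals which are ordinal definable in $L(\R)$ are the reals of
$M_\omega$. (See \cite{St3} and \cite{St5}.) In \cite{Ru1} Rudominer studied the
levels in between. An ordinal $\alpha\geq2$ is \emph{projective-like} if it
begins a $\Sigma_1$-gap and $J_\alpha(\R)$ is not admissible. Starting from
$\Sa0=\Sigma_1(J_\alpha(\R))$ and applying complementation and $\exists^\R$, one
obtains pointclasses $\Sa n$ and $\Pa n$. For $n\geq1$, a real $x$ is in $\Aa n$
if there is a $\xi<\omega_1$ such that $\{x\}\in\Sa n(w)$ for every code $w$ of
$\xi$. The set $\Aa0$ consists of the reals which are ordinal definable in some
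$J_\eta(\R)$ with $\eta<\alpha$.

\begin{conjecture}[Rudominer {\cite[2.24]{Ru1}}]
If $\alpha\geq2$ is projective-like, then $\Aa n$ is a mouse set for every $n$.
\end{conjecture}

Rudominer proved this for $\alpha\leq\omega_1^{\omega_1}$, provided that
$\cof(\alpha)>\omega$ or $n=0$. Woodin proved it for $n=0$ \cite{St4}, and in
2018 for $(\alpha,n)=(2,1)$ \cite{Ru2}. Schlutzenberg \cite{Sc1} then proved it
for every $\alpha$ which is a successor or has cofinality $\omega$, except when
$\alpha=\beta+1$ and $\beta$ ends a strong gap. The first such exception is
$\kappa^\R+1$, the level just past the inductive sets. We prove the whole
conjecture.

\begin{theorem}\label{main}
Assume $\mathrm{AD}^{L(\R)}$. For every projective-like $\alpha\geq2$ and every
$n<\omega$, the set $\Aa n$ is a mouse set.
\end{theorem}

Two cases have to be treated: uncountable cofinality, and successors of strong
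gaps. The first yields to an induction on $n$ along the lines of \cite{St3} and
\cite{Ru1}, given in Section \ref{big}. The same induction reduces the second
case to $n=1$, and that is the real problem.

Here is the difficulty. Ordinarily a true $\Sigma_1(J_\alpha(\R))$ statement is
witnessed by a mouse with an iteration strategy in $J_\alpha(\R)$, and the same
mice certify the branches of iteration trees. After a strong gap there are no new
mice of this kind. The $Q$-structures we need have infinitely many Woodin
cardinals, and they can only be recognized one piece at a time. Moreover the
conjecture is lightface, while the natural description of these $Q$-structures
is valid only on a cone. The base of that cone may be far more complicated than
the reals we wish to define.

Our strategy has four parts. In Section \ref{first} we study the first mouse
past the gap, and show that it evaluates statements about $J_\beta(\R)$ by a
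formula with no real parameter. In Section \ref{defin} we take an ultrapower of
this mouse and bound its height. With the Coding Lemma, this gives a lightface
certificate for the pieces of the mouse. In Section \ref{correct} we define
ladders, and show that a ladder has a witness for every true $\Pa1$ statement.
The rungs of our ladders are overlapped by extenders, so the witnesses are tested
by a single genericity iteration which moves back and forth between the rungs. In
Section \ref{comp} we show that a mouse with no ladder can be compared with every
premouse that is approximately iterable. Section \ref{concl} assembles the proof.

We borrow several ideas. Ladders originate in \cite{Ru1}, and our witnesses are
modeled on the prewitnesses of \cite{Sc1}. That paper also defines ladder mice at
admissible gaps on a cone, and proves an anti-correctness theorem for them. Mice
like those of Section \ref{first} are analyzed level by level by Schlutzenberg
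and Steel \cite{ScSt}; we use cone arguments in place of that analysis. The
canonical iterates of Section \ref{defin} come from Woodin's construction of a
Prikry-generic premouse \cite{StW}. The end of a weak gap is not projective-like,
and we prove nothing about definability over such a level.

\section{Prerequisites}

We work in $L(\R)$ and assume AD, so that DC holds. We write $J_\alpha$ for
$J_\alpha(\R)$. For gaps, see \cite{St1}.

\head{Mice}

Premice are Mitchell--Steel premice over a countable transitive self-wellordered
base $a$, which may be a real. They are $\omega$-small, and hence tame. A
\emph{mouse} is a countable premouse which is iterable for countable stacks of
normal trees, where a stack may drop to an initial segment between trees. A
premouse is \emph{projecting} if it is sound and projects to its base. For
projecting premice, normal iterability suffices \cite{Sc3}. An
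\emph{$\omega$-mouse} is a projecting mouse over $\emptyset$. Two premice are
\emph{comparable} if one is an initial segment of the other. If $\delta$ is a
strong cutpoint of $R$, we also regard $R$ as a premouse over $R|\delta$, and a
generic extension of $R$ by a poset of size $\delta$ as a premouse over a larger
base. The fine structure and the iteration trees above $\delta$ are unaffected.

Let $Q(R,\delta)$ be the longest segment of $R$ in which $\delta$ is Woodin, or
$R|\delta$ if there is none. If $b$ is a cofinal branch of $\cT$, then
$Q(b)=Q(M^\cT_b,\delta(\cT))$. The common part of $\cT$ is $M(\cT)$. A branch is
\emph{maximal} if it is cofinal in an initial segment of $\cT$ and is not the
branch which $\cT$ chooses there.

\begin{fact}[{\cite{St3}, \cite[\S7]{Ru1}}]\label{Qfact}
If $\cT$ is a normal tree on a projecting premouse, then distinct cofinal
wellfounded branches of $\cT$ have incomparable $Q$-structures, and these are
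projecting over $M(\cT)$. If a coiteration of two projecting $a$-premice ends with
comparable models, then the two premice are comparable.
\end{fact}

Since $\omega_1$ is measurable, every coiteration ends at a countable stage. In
particular any two projecting $a$-mice are comparable.

\begin{fact}[{\cite[Lemma 2.3]{Sc2}}]\label{hull}
Let $H$ be a $(k+1)$-sound mouse, $u\in H$, and $\eta\leq\rho_{k+1}(H)$ a cardinal
of $H$. Then some $r\Sigma_{k+1}$ hull of $H$, containing $\eta\cup\{u\}$ and the
standard parameter, collapses to a segment $\bar H\trianglelefteq H$ with
$\rho_{k+1}(\bar H)=\eta$. The standard parameter of $\bar H$ is the collapse of
that of $H$, together with finitely many ordinals from below $\rho_{k+1}(H)$.
\end{fact}

Let $\delta$ be Woodin in $R$. Each extender $E$ of $R|\delta$ such that $\nu(E)$
is a cardinal of $R$ induces infinitary propositional \emph{axioms} about a real.
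Woodin's extender algebra $\B$ consists of the formulas in $R|\delta$, modulo
provability from these axioms. It is $\delta$-c.c., and a real is generic for it
iff it satisfies the axioms. A normal tree on a mouse, in which every extender
used has an axiom false of one fixed real, is countable. Thus any real can be made
generic over an iterate \cite[\S7.2]{St5}.

If $g:\omega\to R|\delta$ is a generic surjection, let $e_g$ be the elementary
diagram of $R|\delta$ pulled back by $g$. We regard $R[g]$ as a premouse over the
real $e_g$. (We use the same notation when $g$ enumerates the base.) Run through
$g$, conjoining each formula which is consistent with those already kept. This
defines a projection $r\mapsto\sigma_r$ from the collapse onto $\B$, and a
$\B$-generic real $y_g\leq_Te_g$. Every $\B$-generic real satisfying $\sigma_r$ is
$y_g$ for some generic $g\supseteq r$.

Premice over Turing equivalent reals are intertranslatable level by level, and we
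identify them. A formula is \emph{invariant} if its truth does not depend on the
choice of the base in its degree. Finite changes to $g$ preserve $R[g]$ and the
degree of $e_g$. So an invariant statement about $R[g]$, with parameters in $R$,
is decided by the empty condition. We refer to this as homogeneity.

\head{Levels of $L(\R)$}

A formula is \emph{positive of level $n$} if it consists of $n$ alternating real
quantifiers, the innermost universal, followed by a $\Sigma_1$ formula. Such
formulas persist upward. Over $J_\alpha$ they define the class $\Gamma_n$, which is
$\Sa n$ for even $n$ and $\Pa n$ for odd $n$. Let $\OD^\eta(e)$ be the set of reals
definable over $J_\eta$ from $e$ and a countable ordinal, and let
$\OD^{<\alpha}(e)$ be the union of these sets for $\eta<\alpha$.

We use the following from \cite[\S\S1,2]{Ru1}. For $n\geq1$, $\Gamma_n$ is closed
under number quantifiers. For odd $n$ it is closed under
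$\exists u\in\Delta_{(\alpha,n)}(y)$. We have
$\Aa0\subseteq\Aa n\subseteq\OD^\alpha$, and the definition of a member of $\Aa n$
can be taken independent of the code $w$. For each $\Sigma_1$ formula $\varphi$
there is a recursive sequence of formulas $\varphi_k$ such that
$J_{\eta+1}\models\varphi(y)$ iff $J_\eta\models\varphi_k(y)$ for some $k$.

\begin{fact}[Woodin; see \cite{St4}, \cite{St6}, {\cite[\S2]{ScSt}}]\label{woodin}
\hfill
\begin{itemize}
\item[(a)] If $\alpha$ begins a gap and does not immediately follow a strong gap,
then $\OD^{<\alpha}$ is a mouse set.
\item[(b)] Every real ordinal definable from $e$ lies in an $e$-mouse. If $\eta$ is
a limit ordinal beginning a gap, then $\OD^{<\eta}(e)$ is the set of reals in
projecting $e$-mice with strategies in $J_\eta$.
\item[(c)] For each $\Sigma_1$ formula $\varphi$ there is a $\Sigma_1$ formula
$\hat\varphi$ such that, for limit $\eta$ and reals $y\in a$,
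$J_\eta\models\varphi(y)$ iff some projecting $a$-mouse with a strategy in $J_\eta$
satisfies $\hat\varphi(y)$.
\end{itemize}
\end{fact}

\begin{fact}[Schlutzenberg \cite{Sc1}]\label{schl}
Suppose $\alpha$ is projective-like, is a successor or has cofinality $\omega$, and
does not immediately follow a strong gap. Then every $\Aa n$ is a mouse set.
\end{fact}

A \emph{self-justifying system} is a countable family of sets of reals, closed
under complements, each member of which has a scale whose norm relations all
belong to the family.

\begin{fact}\label{strong}
Let $[\alpha_0,\beta]$ be a strong gap.
\begin{itemize}
\item[(a)] \textup{(Martin; see \cite{Ma}, \cite{ScSt})}
$\OD^\beta(e)=\OD^{<\alpha_0}(e)$ for every real $e$.
\item[(b)] \textup{(Steel; see \cite{St1}, \cite{CMI})} Every set of reals in
$J_{\beta+1}$ belongs to a self-justifying system contained in $J_{\beta+1}$.
\item[(c)] \textup{(Woodin; see \cite{St6}, \cite{CMI})} Suppose a countable
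transitive model $N$ of $\mathrm{ZFC}^-$ has, for each $B$ in a self-justifying
system, a $\mathrm{Col}(\omega,\delta)$-term denoting $B\cap N[g]$ for every generic
$g$. Then the same is true of the collapse of any elementary submodel of $N$
containing these terms.
\end{itemize}
\end{fact}

We also use three general consequences of AD. Every set of reals which is cofinal
in the Turing degrees contains the branches of a pointed perfect tree (Martin). The
uniformly Turing invariant functions above the identity are linearly ordered by
Turing reducibility on a cone (Steel \cite{St2}). Finally there is the Coding Lemma
\cite[7D]{Mo}: if $\leq$ is a prewellorder and $Z$ is a set of pairs whose domain
meets every $\leq$-class, then $Z$ has a boldface $\Sigma^1_1(\leq)$ subset with the
same property.

\section{Big Mice}\label{big}

Fix a projective-like $\alpha$. In this section we list what we need from a notion
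of bigness at level $n$, and show how to pass from $n$ to $n+1$.

\begin{definition}\label{system}
Let $n\geq1$. Consider a class of pairs $(Q,\delta)$, called \emph{$n$-pairs}, where
$Q$ is a mouse, $\delta$ is Woodin in $Q$, and $Q$ is projecting over $Q|\delta$. A
mouse is \emph{$n$-big} if some segment of one of its iterates forms an $n$-pair.
Otherwise it is \emph{$n$-small}. The class is an \emph{$n$-system} if the following
hold.
\begin{itemize}
\item[(1)] It is closed under iteration maps and the associated copy maps, under
raising the base to a strong cutpoint below $\delta$, and under generic extension by
posets on the base.
\item[(2)] For each positive $\psi$ of level $n$ there is a $\Sigma_1$ formula
$\hat\psi$ with these properties, for reals $x$ in the base. If some mouse satisfies
$\hat\psi(x)$, then $L(\R)\models\psi(x)$. If $J_\alpha\models\psi(x)$, then every
$n$-big mouse has a projecting proper segment which satisfies $\hat\psi(x)$.
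\item[(3)] If $n$ is even, there is a $\Gamma_n$ set $\cD$ of projecting mice which
contains all $n$-small projecting mice.

If $n$ is odd, there are sets $\cD(z)$ of projecting mice and $\cE(z)$ of projecting
premice, respectively $\Gamma_n$ and $\neg\Gamma_n$ uniformly in the real $z$. There is
also a nonempty set of \emph{valid} reals. For valid $z$, each $n$-small projecting
mouse lies in $\cD(z)\cap\cE(z)$, and is comparable with every member of $\cE(z)$ over
the same base.
\end{itemize}
\end{definition}

Suppose $\cof(\alpha)>\omega$. Call a projecting mouse \emph{$0$-small} if it has a
strategy in $J_\alpha$, and \emph{$0$-big} otherwise. Then (2) and (3) hold for $n=0$,
by Fact \ref{woodin}(c), and $\Gamma_0$ is closed under number quantifiers. In this
case we say that there is a $0$-system.

\begin{lemma}\label{closure}
Suppose there is an $n$-system.
\begin{itemize}
\item[(a)] For projecting mice, being $n$-big is preserved by lengthening, by generic
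extension over the base, and by iteration maps and copy maps.
\item[(b)] If $R$ is an $n$-big projecting $a$-mouse, then the union $S$ of the
$n$-small ones satisfies $\mathrm{ZF}^-$, and $o(S)+\omega^2\leq o(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by copying trees. For (b), suppose every extender of a projecting
mouse lies on an $n$-small projecting proper segment. Then every nontrivial tree on it
drops at once to a small segment, and every segment with a Woodin cardinal lies within
a small one. So the mouse is small. (When $n=0$ we join countably many strategies.)
Hence $S$ has no longest projecting segment, $S$ does not project, and $R$ has an
extender indexed above $o(S)$.
\end{proof}

\begin{lemma}\label{step}
Suppose there is an $n$-system. Call $(Q,\delta)$ an $(n+1)$-pair if $Q$ is a mouse,
$\delta$ is Woodin in $Q$, and $Q$ is a projecting $n$-big mouse over $Q|\delta$. These
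pairs form an $(n+1)$-system. If $n+1$ is odd, then every real is valid.
\end{lemma}

\begin{proof}
Clause (1) follows from Lemma \ref{closure}(a). We check (2) and (3).

\smallskip
\underline{CASE 1}\quad $n$ is even.

Let $\psi=\forall y\,\psi'(x,y)$. Let $\hat\psi(x)$ say that some proper segment
$S\models\mathrm{ZF}^-$ has a Woodin cardinal $\delta$, whose extender algebra forces
that $S[\dot y]$, over $(S|\delta,\dot y)$, satisfies $\hat\psi'(x,\dot y)$. In a mouse
this implies $\psi(x)$, by genericity iterations of $S$. Now suppose
$J_\alpha\models\psi(x)$, and let $(Q,\delta)$ be an $(n+1)$-pair. Let $Q^*$ be the
least $n$-big projecting mouse over $Q|\delta$, and $S$ the union of the small ones. For
generic $y$, the mouse $Q^*[y]$ is big. So it has a projecting proper segment satisfying
$\hat\psi'(x,y)$, and this is a segment of $S[y]$. By Lemma \ref{closure}(b), a proper
segment of $Q$ satisfies $\hat\psi(x)$. The least one projects to the base of $Q$. So it
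is a proper segment of every mouse which has $Q$ inside an iterate.

For (3), write $\cD_n$ for the given set. Let $\cD$ consist of the projecting premice on
which every putative normal tree either has a wellfounded last model, or has a maximal
wellfounded branch $b$ with $Q(b)\in\cD_n$. This set is $\Gamma_{n+1}$, and it contains
the $(n+1)$-small mice. Its members are iterable, because at most one cofinal branch of
a tree has an iterable $Q$-structure.

Call a tree \emph{guided} if each branch it chooses has a $Q$-structure which is a
segment of a member of $\cD_n$. Put $R\in\cE$ if the following holds for every guided
putative tree $\cU$ on $R$. Its last model, if any, is wellfounded; and if $\cU$ has
limit length and $S\in\cD_n$ is over $M(\cU)$, then $\cU$ has a cofinal wellfounded
branch $c$ with $Q(c)$ comparable with $S$. This set is
$\neg\Gamma_n\subseteq\neg\Gamma_{n+1}$, and it contains all projecting mice.

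Coiterate an $(n+1)$-small $P$ with $P'\in\cE$. At a limit stage the $Q$-structure $S$
on the $P$ side is $n$-small, and we choose $c$ for this $S$. If $Q(c)=S$, the tree on
$P'$ stays guided. Otherwise the shorter of the two is the whole model on its side, and
the coiteration has succeeded. So $P$ and $P'$ are comparable by Fact \ref{Qfact}.

\smallskip
\underline{CASE 2}\quad $n$ is odd.

Let $\psi=\exists y\,\psi'(x,y)$. Let $\hat\psi(x)$ say that some proper segment $S$ has
a Woodin cardinal $\delta$, and some condition in its extender algebra forces
$S[\dot y]\models\hat\psi'(x,\dot y)$. In a mouse this implies $\psi(x)$. Conversely, let
$J_\alpha\models\psi'(x,y)$ and let $(Q,\delta)$ be an $(n+1)$-pair. Iterate $Q$ to make
$y$ generic at the image of $\delta$. As in Case 1, a proper segment of the last model
satisfies $\hat\psi(x)$. This $\Sigma_1$ fact pulls back to $Q$, and we finish as before.

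For (3), put a projecting premouse in $\cD$ if there is a $z$ with the following
property. Whenever $y$ codes a putative normal tree on it, either the tree has a
wellfounded last model, or some $u\in\Delta_{(\alpha,n)}(y,z)$ codes a maximal wellfounded
branch $b$ with $Q(b)\in\cD_n(z)$. This set is $\exists^\R\Gamma_n=\Gamma_{n+1}$, and its
members are iterable as before. Suppose the premouse is an $(n+1)$-small mouse and $z$ is
valid. By Fact \ref{Qfact}, the correct branch of a tree is the only one whose
$Q$-structure is in $\cE_n(z)$. So it is coded in $\Delta_{(\alpha,n)}(y,z)$, and the mouse
is in $\cD$.
\end{proof}

\section{The First Mouse Past a Strong Gap}\label{first}

In Sections \ref{first}--\ref{comp}, $[\alpha_0,\beta]$ is a strong gap and
$\alpha=\beta+1$. Our goal is to produce a $1$-system. Let $\Lambda$ be the class of sets
of reals in $J_\alpha$.

Let $\varphi^0$ be a universal $\Sigma_1$ formula. A \emph{name} is a real $y_0$ such that
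$\varphi^0(y_0)$ holds in $J_\alpha$ but not in $J_\beta$. A name defines $\beta$. So the
assertion that $J_\beta$ satisfies a given sequence of formulas is $\Pi_1(J_\alpha)$ in a
name. Fix $k$ such that some name satisfies $\varphi^0_k$ in $J_\beta$, and let $\chi^0$ be
$\varphi^0_k\wedge\neg\varphi^0$.

Since $\alpha$ begins a gap, there is a $k_0\geq1$ such that each element of $J_\beta$ is
$\Sigma_{k_0}$ definable over $J_\beta$ from a real. A set $B$ \emph{codes} $J_\eta$ if
$J_\eta$ has this property and $B$ is its $\Sigma_{k_0}$ theory with real parameters. Let
$U\in\Lambda$ code $J_\beta$. For a formula $\chi$, let $[\chi]$ be the formula about the
structure $(\R,B)$ which says that $B$ codes a level satisfying $\chi$.

Let $\Lp(a)$ be the union of the projecting $a$-mice with strategies in $J_{\alpha_0}$. A
premouse is \emph{in $\Lp$} if it is a segment of one of these mice. Let $W(a)$ be the least
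projecting $a$-mouse which is not in $\Lp$, if there is one. Being in $\Lp$ passes in both
directions between $R$ and $R[g]$, so $W(a)[g]=W(e_g)$. It also passes to preimages under
iteration maps and copy maps. By Facts \ref{woodin}(b) and \ref{strong}(a), $\Lp(a)$
contains every subset of $a$ which is definable over $J_\beta$ from $a$. Let $s(e)$ be the
full theory of the real $e$ in $J_\beta$.

\begin{lemma}\label{basic}
\textup{(a)} For a cone of $e$, $s(e)\notin\Lp(e)$, and so $W(e)$ exists.
\textup{(b)} If a projecting mouse is not in $\Lp$, then some normal tree on it has a
$Q$-structure which is not in $\Lp$.
\end{lemma}

\begin{proof}
(a) The set $\{(e,u):u\notin\Lp(e)\}$ has a scale whose norms are in $\Lambda$. If $e$
computes definitions of the norms, then the leftmost member of the section at $e$ is
recursive in $s(e)$. Fact \ref{woodin}(b) gives $W(e)$.

(b) We may assume that the base is a real. If the conclusion fails, then the mouse is the
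unique projecting premouse of its height for which the $\Lp$-guided strategy is total. So it
is definable over $J_\beta$ from the base and its height, and hence is in $\Lp$.
\end{proof}

\head{Towers}

\begin{definition}
A \emph{tower of degree $m$} over $a$ is a projecting $a$-premouse $S$ with Woodin cardinals
$\delta_0<\delta_1<\cdots$, having supremum $\lambda$, such that $\rho_m(S)\geq\lambda$,
$S$ projects to $a$ at $m+1$, and $p=p_{m+1}(S)$ has no elements below $\lambda$.
\end{definition}

Let $S^-$ be the $m$th reduct of $S$. By a \emph{$\Sigma$ formula} we mean a $\Sigma_1$
formula over $S^-$, with constants for $p$ and the base. Every element of $S^-$ is the value
of a $\Sigma$ term at elements of the base. The $\delta_n$ are $\Sigma$ definable. (If $m=0$
then $p\neq\emptyset$, and they are the Woodin cardinals of $S|\max p$.) A \emph{tail} of $S$
is $S[g]$, where $g$ enumerates $S|\delta_0$. It is a tower over $e_g$ with the same $p$, so we
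can form iterated tails. A nondropping iterate of $S$ whose generators lie below one of its
Woodin cardinals $\delta$ is a tower over its initial segment of height $\delta$.

Call $W(a)$ \emph{minimal} if, whenever a segment $Q$ of an iterate $R$ of $W(a)$ has a Woodin
cardinal $\delta$ with $Q=W(Q|\delta)$, the iteration does not drop and $Q=R$.

\begin{lemma}\label{tower}
There is an $m$ such that for a cone of $e$, $W(e)$ is a minimal tower of degree $m$. Moreover
every real is generic, at the least Woodin cardinal $\delta$, over a nondropping iterate $R$ of
$W(e)$ with $R=W(R|\delta)$.
\end{lemma}

\begin{proof}
On a cone, the degree $m$ at which $W(e)$ projects and the size of $p_{m+1}(W(e))$ are constant.
Suppose $W(e)$ is not minimal, as witnessed by $Q$. Then $Q[g]=W(e_g)$ and $e_g\geq_Te$. If this
happened on a cone, we could repeat it forever, and obtain a stack on $W(e)$ with infinitely many
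drops. So $W(e)$ is minimal on a cone.

By Lemma \ref{basic}(b) and minimality, $W(e)$ has a nondropping iterate $R$ with a Woodin cardinal
$\delta$ such that $R=W(R|\delta)$. We may take $\delta$ to be the least Woodin cardinal. Indeed, the
tree splits at that cardinal, and if the model reached there were in $\Lp$, then $R$ would be too.
Further iteration below $\delta$ cannot put $R$ in $\Lp$. So by minimality we can also make a given
real generic.

Now $R[g]=W(e_g)$ has the same $m$, and a parameter of the same size, as $W(e)$. Hence
$\rho_m(R)>\delta$, the tree does not drop in degree, and the parameter has no elements
$\leq\delta$. Apply the same reasoning to $W(e_g)$, and pull the result back to $W(e)$. By induction,
for each $n$ the cardinal $\delta_n$ exists and lies below $\rho_m$ and below every element of $p$.
\end{proof}

From now on all towers have this degree $m$.

\head{Evaluating formulas in a tower}

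Let $\theta(v,z)$ be an invariant $\Sigma$ formula. Let $S$ be a tower over a real $e\geq_Tz$, and
suppose that $\theta$ defines a unique set $v$ in the iterated tails of $S$. For a formula $\psi$
about $(\R,B)$ and reals $\vec u\leq_Te$, we define $S\ev\psi(\vec u)$ by recursion. Arithmetic
relations and connectives have their usual meaning, and
\begin{align*}
S\ev u\in B&\iff\text{it is forced that the tail satisfies }u\in v,\\
S\ev\exists u\,\psi(u)&\iff\text{it is forced that }S[g]\ev\psi(u)\text{ for some }u\leq_Te_g.
\end{align*}
Each $\psi$ consults only finitely many iterated tails. By homogeneity, the existence of $v$ in each
of them is witnessed at a single level of $S^-$. So the assertion that these sets exist and that
$\psi(\vec u)$ receives a given value is $\Sigma$.

\begin{lemma}\label{eval}
Let $C$ be a set of reals containing a cone, and for $e\in C$ let $S(e)$ be an iterable tower over
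$e$, depending only on the degree of $e$. Suppose that for $e\in C$, every real is generic at
$\delta_0$ over a nondropping iterate of $S(e)$, all of whose tails have the form $S(e')$ with
$e'\in C$. Suppose $\theta(v,z)$ defines a unique $v$ in $S(e)$ for a cone of $e$. Let $B$ be the set
of $u$ which belong to this $v$ for a cone of $e$. Then for all $e\in C$ and $z,\vec u\leq_Te$,
$$S(e)\ev\psi(\vec u)\iff(\R,B)\models\psi(\vec u).$$
\end{lemma}

\begin{proof}
Let $\chi(\vec u)$ be an invariant $\Sigma$ statement. Whether the tail of $S(e)$ is forced to satisfy
$\chi$ is unchanged by iteration. The tails of the iterates in the hypothesis have bases cofinal in the
degrees. Therefore
\begin{equation}\label{cone}
\text{the tail of $S(e)$ satisfies }\chi\iff S(e')\models\chi\text{ for a cone of }e'.
\end{equation}
By induction, $v$ exists and is unique in all iterated tails. The atomic case is an instance of
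(\ref{cone}). For $\exists u\,\psi$, pass to an iterate as in the hypothesis. If the formula is
evaluated as true there, then a tail supplies a witness, by induction. If there is a witness $u$, choose
the iterate so that $u$ is generic, and take a tail with $y_g=u$.
\end{proof}

By Lemma \ref{tower} this applies to the mice $W(e)$. The next lemma removes a real parameter, and it
is the first place where we address the lightface problem.

\begin{lemma}\label{theta}
There is an invariant $\Sigma$ formula $\theta(v)$, with no real parameter, which defines
$\{u\in U:u\leq_Te\}$ in $W(e)$ for a cone of $e$.
\end{lemma}

\begin{proof}
This set belongs to $\Lp(e)$, so it is the value of a $\Sigma$ term. One term $\tau$ works for all $e$ on
some pointed tree $z_0$. For any $z\leq_Te$, define $v_z$ as follows. Take the least level of the reduct at
which $\tau$ receives a value, for some choice of base $e'\equiv_Te$ which is a branch of $z$. Let $v_z$ be
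the union of the values received at that level. This is an invariant $\Sigma$ definition of a partial
function, and $v_{z_0}$ is the desired set.

Let $\theta(v)$ say that some condition forces that there are $y_0,z\leq_Te_g$ with these properties, where
$\ev$ is computed in the tail using $v_z$:
\begin{itemize}
\item[(i)] no segment of the tail below its $\omega_1$ satisfies $\hat\varphi^0(y_0)$;
\item[(ii)] the tail satisfies $\ev[\chi^0(y_0)]$;
\item[(iii)] $v$ is the set of $u\leq_Te$ for which the tail satisfies $\ev u\in B$.
\end{itemize}
We may check this formula in an iterate as in Lemma \ref{tower}, whose tails are mice $W(e')$. Making $z_0$
and a suitable name generic shows that the desired set satisfies $\theta$.

Conversely, suppose (i)--(iii) hold in such a tail. By (\ref{cone}), $v_z$ exists on a cone. So by Lemma
\ref{eval} it determines a set $B$, which codes the level $J_\eta$ satisfying $\chi^0(y_0)$. By (i),
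$\varphi^0(y_0)$ fails in $J_{\alpha_0}$, and so $\eta\geq\beta$. For a cone of $e'$, the set
$\{u\in B:u\leq_Te'\}$ belongs to $W(e')$. If $\eta>\beta$, this would put $s(e')$ in $W(e')$. So $B=U$.
\end{proof}

We fix this $\theta$, and use it in the definition of $\ev$.

\begin{definition}
A tower over a real is \emph{coherent} if $\theta$ defines a unique $v$ in each iterated tail, and if, in the
tower and in each iterated tail, every $\psi(\vec u)$ is forced to keep its value on passing to the next tail.
A tower over an arbitrary base is coherent if it becomes so when the base is collapsed.
\end{definition}

Coherence is a countable conjunction of $\Sigma$ sentences and negations of $\Sigma$ sentences. So it is
preserved in both directions by $\Sigma$-elementary maps. By Lemma \ref{eval} and (\ref{cone}), $W(e)$ is
coherent on a cone.

\begin{lemma}\label{sound}
If $S$ is an iterable coherent tower and $S\ev\psi(u)$, then $(\R,B)\models\psi(u)$ for some $B$. If $S$ is in
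$\Lp$, we can take $B\in J_{\alpha_0}$.
\end{lemma}

\begin{proof}
The tails of iterates of $S$ show that for cofinally many $e$, and hence on a cone, there is an iterable coherent
tower over $e$ with $\ev\psi(u)$. Let $S(e)$ be the least. A tail of an iterate of $S(e)$ is again such a tower, so
it extends $S(e_g)$. If it could be a proper extension for a cone of $e$, we would get a stack with infinitely many
drops, as in Lemma \ref{tower}. So on a cone the hypothesis of Lemma \ref{eval} holds, and that lemma gives $B$. If
$S$ is in $\Lp$, then so are the $S(e)$. The set $B$ is projective in the strategy of a single $S(e)$.
\end{proof}

\head{Pieces}

Let $S$ be a coherent tower. Its \emph{$k$th piece} is the least level of $S^-$ which contains $p$ and $\delta_k^+$,
and witnesses that $v$ exists in the first $k$ iterated tails. Let $t_k(S)$ be the first order theory of this piece,
with constants for $p$, the base, and the elements of the base. Then $t_k(S)\in S$, and it is $\Sigma$ definable. If
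the pieces are cofinal in $S^-$, then the $t_k(S)$ determine $S$.

We call $W(a)$ \emph{canonical} if it is a minimal coherent tower with cofinal pieces, and $R=W(R|\delta)$ whenever
$R$ is a nondropping iterate of it with generators below a Woodin cardinal $\delta$ of $R$. This property passes in
both directions between $W(a)$ and $W(a)[g]$, and it passes from $W(a)$ to such $R$. By Lemma \ref{eval}, in every
canonical tower over a real, $\ev$ is truth in $(\R,U)$.

\begin{lemma}\label{canon}
For a cone of $e$, $W(e)$ is canonical. For each $k$, the function $F_k(e)=t_k(W(e))$ agrees on a cone with a function
whose graph is in $\Lambda$.
\end{lemma}

\begin{proof}
Let $e$ be large enough to compute a name $y_0$ with $J_\beta\models\chi^0(y_0)$. Every iterated tail of an iterate of
$W(e)$ satisfies $\ev[\chi^0(y_0)]$. By Lemma \ref{sound}, no such tail is in $\Lp$. Minimality now gives
$R=W(R|\delta)$. If the pieces were bounded, then the relation $\ev$ for all formulas at once would be definable over an
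element of $W(e)$. Then $s(e)\in W(e)$, contrary to Lemma \ref{basic}.

Let $j_l(e)$ be the $\Sigma_l$ theory of $e$ in $J_\beta$. The functions $j_l$ and $F_k$ are uniformly invariant, with
recursive uniformities. So a reduction between two of them which holds on a cone is given by a fixed index on a pointed
tree, and hence uniformly for all $e$ which compute the tree. If $j_l\leq_TF_k$ on a cone for every $l$, it follows that
$s(e)\leq_TF_k(e)\in\Lp(e)$ on a cone. This is false. By Steel's theorem, $F_k\leq_Tj_l$ on a cone for some $l$, and the
reduction is uniform.
\end{proof}

\section{A Definability Theorem}\label{defin}

One real can code definitions of all the functions $F_k$. We show here that such a real lets us read off the pieces of
towers over other bases. We then show that there is a $\Sa1$ certificate for being such a real.

\head{Canonical iterates}

A premouse $N$ is \emph{$\Lp$-Woodin} if $o(N)$ is Woodin in $\Lp(N)$. (This includes that $\Lp(N)$ adds no bounded
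subsets of $o(N)$.) A tree is \emph{$\Lp$-guided} if each branch it chooses has its $Q$-structure in $\Lp$. Call $N$
\emph{good} if it and its nondropping $\Lp$-guided iterates are $\Lp$-Woodin, and if every $\Lp$-guided putative tree on
$N$ has a wellfounded last model, or an $\Lp$-Woodin common part, or a cofinal wellfounded branch with its $Q$-structure in
$\Lp$.

Let $d$ be a Turing degree. Compare simultaneously all good $a$-premice which have codes recursive in $d$, using
$\Lp$-guided branches. Stop as soon as the common part has an $\Lp$-Woodin segment, and take the shortest such segment.
This must happen, since otherwise the comparison would end with one side not dropping. Now iterate this segment, always
using the least extender with an axiom false of some real recursive in $d$. Stop when there is no such extender, or when
the common part is $\Lp$-Woodin. Call the result $q(a,d)$. The function $q$ is definable over $J_\beta$.

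\begin{lemma}\label{stem}
Suppose $W(a)$ exists. For a cone of $d$, $q=q(a,d)$ is defined, $W(q)$ is canonical, and there are generic enumerations
$g$ of $q$ with $e_g\geq_Td$. If $W(a)$ is minimal, then $W(q)$ is a nondropping iterate of $W(a)$, by a tree based on its
least Woodin cardinal.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(b), some segment $Q$ of an iterate of $W(a)$ has a Woodin cardinal $\delta$ with $Q=W(Q|\delta)$. Then
$Q|\delta$ is good. If $d$ computes it, one side of the comparison is a correct iteration of $Q$. So the first stage ends
with an $\Lp$-Woodin segment $N$ of an iterate $R$ of $Q$.

We claim that $Q(R,o(N))$ is not in $\Lp$. If it were, it would be all of $R$. But a dropping iterate projects below $o(N)$,
and a nondropping iterate of $Q$ is not in $\Lp$. Hence $W(N)\trianglelefteq R$, and the second stage is a genericity
iteration of $W(N)$. So $W(q)$ exists, and $W(q)[g]=W(e_g)$ for some $e_g\geq_Td$. Lemma \ref{canon} shows that $W(q)$ is
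canonical. If $W(a)$ is minimal, none of these steps drops, and the Woodin cardinal involved is the least one, as in Lemma
\ref{tower}.
\end{proof}

Let $q$ be as in the lemma. The ground $W(q)$ is definable in $W(q)[g]$ from $q$, level by level. So every true $\Sigma$
statement about $W(q)$, with parameters in $q$, can be read from $F_l(e_g)$ for some $l$. By homogeneity, $l$ does not depend
on $g$.

\begin{definition}
A \emph{parameter} is a real $z$ which codes a name, together with definitions over $J_\beta$ of functions $F^z_k$ that
commute with the translations between Turing equivalent bases. It is \emph{valid} if each $F^z_k$ agrees with $F_k$ on a cone.

Given $a$ and $k$, look for the least $l$ for which there is a unique $t$ with the following property. For a cone of $d$, and
all $g$ generic over $\Lp(q(a,d))$ with $e_g\geq_Td$, the theory $F^z_l(e_g)$ says that the ground, viewed over $a$, has
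$t_k=t$. If there is such an $l$, put $t^z_k(a)=t$.
\end{definition}

Valid parameters exist by Lemma \ref{canon}. The relation $t=t^z_k(a)$ is $\Sigma_1(J_\alpha)$.

\begin{lemma}\label{read}
If $z$ is valid and $W(a)$ is a minimal coherent tower, then $t^z_k(a)=t_k(W(a))$ for all $k$.
\end{lemma}

\begin{proof}
The iteration map from $W(a)$ to $W(q(a,d))$ preserves $t_k$. So for each large $d$ there is an $l$ which reveals the correct
value, and no $l$ reveals an incorrect one. By countable completeness, one $l$ works on a cone.
\end{proof}

\head{The certificate}

\begin{theorem}\label{cert}
Suppose $W(\emptyset)$ exists. There is a $\Sa1$ set of reals such that, among the parameters, its members are exactly the valid
ones.
\end{theorem}

\begin{proof}
Put $q_{(d_0)}=q(\emptyset,d_0)$ and $q_{\vec d{}^\frown d}=q(q_{\vec d},d)$, and let $W_{\vec d}=W(q_{\vec d})$. The words
``almost all $\vec d\,$'' refer to the iterated cone measures. For almost all $\vec d$, the mouse $W_{\vec d}$ is canonical, and
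$W_{\vec d{}^\frown d}$ is a nondropping iterate of it. Countably many sets of measure one contain all initial segments of a single
infinite sequence of degrees.

Let $\Omega$ be the set of classes, modulo almost everywhere equality, of functions from finite tuples of degrees to
$\omega\beta$ which are definable over $J_\beta$ with parameters. We identify functions which differ by dummy final variables.
The set $\Omega$ is wellordered. Let $\cP$ be the direct limit of the ultrapowers of the $q_{\vec d}$, formed with the same kind of
function. Its ordinals are an initial segment of $\Omega$. Let $\lambda$ be its height, and let $\delta_0$ be represented by
$o(q_{d_0})$.

We also form the direct limit of the ultrapowers of the $W^-_{\vec d}$, viewed over $q_{d_0}$. Here we use the functions
$\vec d\mapsto\tau(h(\vec d))$, where $\tau$ is a $\Sigma$ term and $h$ represents an element of $\cP$. \L o\'s's theorem holds for
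$\Sigma$ formulas. Each countable part of the limit embeds into the last model of a correct iteration of some $W_{d_0}$. So the limit
is the reduct of a wellfounded premouse $\cW$, which satisfies the coherence sentences.

\claim1{$\cW$ is the first level of $L(\cP)$ over which a subset of $\delta_0$ outside $\cP$ is definable. The class of the
parameters $p$ is the least finite set which generates $\cW$ together with $\lambda$.}

Suppose one of our functions takes values below the supremum of the Woodin cardinals. After adding variables, its values lie in
$q_{\vec d}$. They can be read from $F_l(e_g)$, and one $l$ works almost everywhere. By Lemma \ref{canon}, the function is almost
everywhere definable over $J_\beta$. So $\cW|\lambda=\cP$. By $\omega$-smallness $\cW$ is a level of $L(\cP)$, and it contains no new
bounded subset of $\lambda$.

Let $\Theta$ be the set of pairs $(r,\psi)$ such that $r$ forces $\cW[g]\ev\psi(e_g)$, where $g$ enumerates $\cW|\delta_0$. This set is
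$\Sigma$ definable over $\cW$. Suppose $\Theta\in\cW$. Applying \L o\'s's theorem for each $\psi$, we find that the corresponding set
belongs to $W_{d_0}$ for almost all $d_0$. Then $s(e_g)\in W(e_g)$ for arbitrarily large $e_g$, a contradiction.

Finally, suppose a smaller finite set generated $\cW$. By \L o\'s's theorem, $p$ would be generated in some $W_{\vec d}$ from a smaller set
and an element of $q_{\vec d}$. This contradicts the soundness of $W_{\vec d}$ over $q_{\vec d}$.

\claim2{$o(\cW)\leq\otp(\Omega)\cdot3$.}

Collapse the Woodin cardinals of $\cW$ in turn, by a sequence $g_0,g_1,\dots$ which is generic over $V$ for the finite support iteration.
Let $e_0,e_1,\dots$ be the bases of the resulting tails, and let $\R^*$ be the set of reals recursive in some $e_n$. Let $U^*$ be the set of
$u\in\R^*$ for which the tails satisfy $\ev u\in B$. By coherence and induction on formulas, truth in $(\R^*,U^*)$ agrees with $\ev$. So
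$U^*$ codes a model $\mathfrak J$ which believes that it is a level of $L(\R^*)$.

We embed the ordinals of $\mathfrak J$ into $\Omega$. Each is coded by a real $\{i\}^{e_n}$. Over $W_{\vec d}$, say that a condition
\emph{decides} $(n,i)$ if, for comeager many generics extending it, the real $\{i\}^{e_n}$ codes one and the same ordinal of $J_\beta$. Every
set has the Baire property, and wellordered unions of meager sets are meager. So the deciding conditions are dense below any condition which
forces this real to be a code. The set of deciding conditions is definable over $J_\beta$ from $q_{\vec d}$. Hence it belongs to
$\Lp(q_{\vec d})$, and it represents an element of $\cP$.

So our generic contains a deciding condition $[h]$. Send the ordinal to the class of the function which takes $\vec d$ to the value decided by
$h(\vec d)$. Since $\ev$ is correct in $W_{\vec d}$, \L o\'s's theorem shows that this map is well defined and order preserving.

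Thus $\mathfrak J$ is a true level of $L(\R^*)$, of some height $\nu\leq\otp(\Omega)$. By homogeneity, $\nu$ does not depend on the generic.
Suppose $o(\cW)>\lambda+\nu+\omega^2$. Then the forcing relation for the theory of $e_0$ in $\mathfrak J$ is an element of $\cW$, and it computes
$\Theta$. This contradicts $\Theta\notin\cW$.

\claim3{Every $\Sigma^1_1$ statement about the structure $(\Omega,<,\cP)$ and a sequence of its elements is $\Sa1$, in a name and codes for the
elements.}

Let $\Omega_n$ consist of the classes of $\Sigma_n$ definable functions of $n$ variables. Reals code the elements of $\Omega_n$. The set of codes,
and the relations of the structure restricted to $\Omega_n$, are definable over $J_\beta$, recursively in $n$. By the Coding Lemma, any relation on
$\Omega_n$ is in $\Lambda$ in the codes. So any relation on $\Omega$ is coded by a real, and the set of such codes is $\Pi_1(J_\alpha)$.

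It remains to handle first order quantifiers. An existential quantifier is a real quantifier. For a universal one, consider a property of the form
$\exists y\,\forall l\,C_l(u,y)$, where the $C_l$ are uniformly definable over $J_\beta$. By the Coding Lemma, it holds of every element of $\Omega$ iff
there is a sequence of sets $Z_n\in\Lambda$ such that the domain of $Z_n$ contains a code for each element of $\Omega_n$, and $Z_n\subseteq C_l$ for all
$l$. This again has the form $\exists y\,\forall l$. Claim 3 is proved.

\smallskip
We can now state the certificate for $z$. It asserts that there are functions $f_k$, representing elements of $\cP$, with two properties.
\begin{itemize}
\item[(i)] $[f_k]$ is the forcing term, computed in $\cW$, for $t_k(\cW[g])$, where $g$ enumerates $\cW|\delta_0$.
\item[(ii)] For a cone of $d$, and all $g$ generic over $\Lp(q_d)$ with $e_g\geq_Td$, $F^z_k(e_g)$ is the interpretation of $f_k(d)$.
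\end{itemize}
Clause (ii) is $\Pi_1(J_\alpha)$. To express (i), say that there is a structure coded on $\Omega$, with a satisfaction relation and an order preserving map
from its ordinals into three copies of $\Omega$, which fits the description in Claim 1 and computes the $[f_k]$ as stated. Such a structure is wellfounded, so
it can only be $\cW$. By Claim 2, $\cW$ is such a structure. So by Claim 3 the certificate is $\Sa1$.

By \L o\'s's theorem, (i) says that $f_k(d)$ is almost always the term for $F_k(e_g)$. So a valid $z$ satisfies the certificate. Conversely, the certificate gives
$F^z_k=F_k$ on a cofinal set. This set is closed under Turing equivalence, so it contains a cone.
\end{proof}

\section{A Correctness Theorem}\label{correct}

In this section we define the $1$-pairs, and verify clauses (1) and (2) of Definition \ref{system}.

\begin{definition}
A \emph{rung} is a pair $(S,\delta)$ such that $S$ is a premouse, $\delta$ is Woodin in $S$, and $S$ is a coherent tower over $S|\delta$. Let $(Q,\delta)$ be a rung,
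and let $\chi(u)$ be a $\Sigma$ fact about this tower, with $u\in Q|\delta$. The fact \emph{reflects} if it is true of some rung $(S,\delta')$ with
$S\lhd Q|\delta$ and $u\in S|\delta'$.

A \emph{ladder} is a rung $(Q,\delta)$ such that $Q$ is a mouse, $Q$ is not in $\Lp$ over $Q|\delta$, and every $\Sigma$ fact true in one of its pieces reflects. The
\emph{$1$-pairs} are the ladders.
\end{definition}

For each formula and each piece, reflection is a statement about a bounded part of $Q^-$. So ladders are preserved by iteration maps and copy maps. A fact about a small
generic extension is forced by a condition, and the forcing statement reflects. This gives clause (1).

When we write $\rho_{m+1}(Q)$ for a rung, we regard $Q$ as a premouse over its original base.

\begin{lemma}\label{reflect}
\hfill
\begin{itemize}
\item[(a)] If $(Q,\delta)$ is a rung, $Q$ is a mouse, and $\eta<\rho_{m+1}(Q)$ is a cardinal, then every $\Sigma$ fact about an element of $Q|\eta$ reflects.
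\item[(b)] Suppose $Q$ is a mouse with a Woodin cardinal $\delta$, and over $Q|\delta$ it is projecting and not in $\Lp$. Then $Q$ has an iterate $Q'$ such that
$W=W(Q'|\delta')$ is canonical, where $\delta'$ is the image of $\delta$. We may make any given real generic at $\delta'$. If $W\neq Q'$, then $(W,\delta')$ is a ladder.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Fact \ref{hull} to the $(m+1)$-core of $Q$. The resulting segment is a rung, it satisfies the fact, and it lies below $\eta^+$.

(b) Iterate below $\delta$ to make generic both the given real and a base for the cone in Lemma \ref{canon}. Since $Q'$ is not in $\Lp$, we have
$W\trianglelefteq Q'$. Some $W[g]$ is canonical, so $W$ is. If $W\lhd Q'$, then $\rho_{m+1}(W)=\delta'$, and (a) applies.
\end{proof}

In particular, every ladder has an iterate containing a canonical ladder.

Now fix a $\Sigma_1$ formula $\varphi$ and a real $x$ in the base. We want a witness for $\forall y\,\varphi(x,y)$. Informally, a premouse refutes an infinitary formula
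$\sigma$ if it shows that no counterexample $y$ satisfies $\sigma$.

\begin{definition}
By recursion on height, we say that $R$ \emph{refutes $\sigma$ with ceiling $\gamma$} if $\sigma\in R|\gamma$ and one of the following holds.
\begin{itemize}
\item[(a)] $(R,\gamma)$ is a rung. For some $k$, some condition $r$ forces $R[g]\ev[\varphi_k(x,y_g)]$, and $\sigma$ implies $\sigma_r$ in the extender algebra at $\gamma$.
\item[(b)] $\gamma$ is a cardinal of $R$. There is a set $D\in R|\gamma$ of formulas, and a proof in $R|\gamma$ of $\sigma\to\bigvee D$ from the axioms of $R|\gamma$. For some
$\zeta<o(R)$, each member of $D$ is refuted, with ceiling above $\gamma$, by a proper segment of $R|\zeta$ whose projectum is $\gamma$.
\end{itemize}
\end{definition}

Refutation is a first order property, and it is uniformly $\Delta_1$ on proper segments. Clause (a) is preserved by iteration below $\gamma$ at any degree $\geq m$. Clause (b) is
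preserved by all $\Sigma_1$-elementary maps. For $\psi=\forall y\,\varphi(x,y)$, we let $\hat\psi(x)$ say that some proper segment refutes the true formula $\top$. The next two
theorems give clause (2).

\begin{theorem}\label{refsound}
If a proper segment $R$ of a mouse refutes $\top$, then $L(\R)\models\forall y\,\varphi(x,y)$.
\end{theorem}

\begin{proof}
Suppose that $\varphi(x,y)$ is false. We build a normal tree on $R$ of length $\omega_1$, in which every extender used has an axiom false of $y$. This is a contradiction. Let
$M_\iota$ and $E_\iota$ be the models and extenders, and put $\nu_\iota=\sup_{\iota'<\iota}\nu(E_{\iota'})$ and $\ell_\iota=\sup_{\iota'<\iota}\lh(E_{\iota'})$. We maintain the
following.
\begin{itemize}
\item[$(\dagger)$] $M_\iota$ refutes a formula true of $y$, which is $\top$ or lies in $M_\iota|\nu_\iota$, with ceiling at least $\ell_\iota$. Moreover $y$ satisfies the axioms of
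all extenders of $M_\iota$ with index below $\ell_\iota$.
\end{itemize}

To choose $E_\iota$, we descend through segments $M_\iota=S_0\rhd S_1\rhd\cdots$. Each $S_i$ refutes a formula $\sigma_i$ true of $y$, with ceiling $\gamma_i$. If $y$ violates an axiom
of $S_i|\gamma_i$, we stop, and let $E_\iota$ be the least extender responsible.

Suppose it does not. Then $S_i$ cannot fall under (a). For otherwise $y=y_g$ for some generic $g\supseteq r$, and Lemma \ref{sound} applied to $S_i[g]$ shows that $\varphi(x,y)$ is true.
So (b) holds, and $y$ satisfies some member of $D$. Let $\sigma_{i+1}$ be the least one, and let $S_{i+1}$ be the least segment refuting it as in (b).

The descent stops at some $S_n$. Note that $\gamma_0<\dots<\gamma_n$, and that $S_{i+1}$ projects to $\gamma_i$, which is a cardinal of $S_i$. Also $\nu(E_\iota)$ is a cardinal of $S_n$,
and $\lh(E_\iota)$ exceeds $\ell_\iota$ and $\gamma_0,\dots,\gamma_{n-1}$. So the tree remains normal.

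We check $(\dagger)$ at $\iota+1$. Let $\kappa=\crit(E_\iota)$, and let $\epsilon$ be least with $\kappa<\nu(E_\epsilon)$. Now let $S_i,\sigma_i,\gamma_i$ denote the descent made at stage
$\epsilon$, and take $i$ least with $\kappa<\gamma_i$. By the remarks above, the rules of a normal tree apply $E_\iota$ to exactly $S_i$. If $S_i$ falls under (a), the degree is at least $m$,
since $\kappa<\gamma_i<\rho_m(S_i)$.

The formula $\sigma_i$ is not moved. Indeed it lies below $\gamma_{i-1}\leq\kappa$ if $i>0$, and below $\nu_\epsilon\leq\kappa$ if $i=0$. So $M_{\iota+1}$ refutes $\sigma_i$. Its ceiling is the
image of $\gamma_i$, which exceeds $\lh(E_\iota)$. An extender of $M_{\iota+1}$ which induces axioms, and has index below $\lh(E_\iota)$, induced the same axioms in the last segment of the
descent at stage $\iota$. So $y$ satisfies them.

At limit stages the branch has only finitely many drops, and $(\dagger)$ passes to the direct limit.
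\end{proof}

\begin{theorem}\label{refcomplete}
If $J_\alpha\models\forall y\,\varphi(x,y)$, then every $1$-big mouse with $x$ in its base has a projecting proper segment satisfying $\hat\psi(x)$.
\end{theorem}

\begin{proof}
By Lemma \ref{reflect}, some iterate of the mouse contains a canonical ladder $(Q,\delta)$. It is enough to find a proper segment of $Q|\delta$ which refutes $\top$, for then we finish as in
Lemma \ref{step}. Let $Z$ be the set of formulas in $Q|\delta$ which are refuted by proper segments of $Q|\delta$ with arbitrarily large ceilings.

First, suppose $r$ forces $Q[g]\ev[\varphi_k(x,y_g)]$ and $\sigma$ implies $\sigma_r$. This is a $\Sigma$ fact about $r$ and $\sigma$. It reflects, together with any given ordinal below
$\delta$. So $\sigma\in Z$.

Second, suppose $D$ is a maximal antichain of $\B$, and $\sigma\wedge\sigma'\in Z$ for all $\sigma'\in D$. Let $\gamma<\delta$ be any cardinal such that $Q|\gamma$ contains $\sigma$, $D$, and a
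proof of $\bigvee D$. By Fact \ref{hull}, each $\sigma\wedge\sigma'$ is refuted, with ceiling above $\gamma$, by a segment whose projectum is exactly $\gamma$. The least such segments are bounded
in $\gamma^+$, by regularity. So $Q|\gamma^+$ refutes $\sigma$ with ceiling $\gamma$. Hence $\sigma\in Z$. Similarly, every inconsistent formula is in $Z$.

Suppose $\top\notin Z$. By the second point, there is a decreasing sequence of conditions outside $Z$ which meets every maximal antichain of $Q$. It determines a generic real $y$. Choose $g$ with
$y_g=y$, and $k$ with $J_\beta\models\varphi_k(x,y)$. Since $Q[g]$ is canonical, $Q[g]\ev[\varphi_k(x,y)]$. Some $r\subseteq g$ forces this, and some condition in our sequence implies $\sigma_r$.
By the first point that condition is in $Z$, a contradiction.
\end{proof}

\section{A Comparison Theorem}\label{comp}

In this section we verify clause (3) of Definition \ref{system}. We begin by describing the $Q$-structures which arise from $1$-small mice.

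Let $(Q,\delta)$ be a rung. Let $\delta^-$ be the largest Woodin cardinal of $Q$ below $\delta$, or the rank of the base if there is none. Let $X_k$ be the set of ordinals below $\delta$ which are
definable in the $k$th piece from $p$, $\delta$, and elements of $Q|\delta^-$. Then $X_k$ is determined by $t_k(Q)$, and it is bounded in $\delta$. Put $X=\bigcup_kX_k$.

\begin{definition}
A rung $(Q,\delta)$ is \emph{tight} if the following hold.
\begin{itemize}
\item[(i)] $Q$ extends $\Lp(Q|\delta)$, and its pieces are cofinal.
\item[(ii)] $\rho_{m+1}(Q)<\delta$.
\item[(iii)] For each cardinal $\eta<\rho_{m+1}(Q)$, all $\Sigma$ facts about elements of $Q|\eta$ reflect.
\item[(iv)] $X$ is cofinal in $\delta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{tight}
Let $Q$ be a segment of an iterate of a $1$-small mouse, and let $\delta$ be Woodin in $Q$. Suppose that over $Q|\delta$, $Q$ is projecting and not in $\Lp$. Then $(Q,\delta)$ is a tight rung and is
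not a ladder, and $Q=W(Q|\delta)$ is minimal.
\end{lemma}

\begin{proof}
Take $Q'$ as in Lemma \ref{reflect}(b). There are no ladders, so $Q'$ is canonical. Pulling back, $(Q,\delta)$ is a rung and satisfies (i). Lemma \ref{reflect}(a) gives (iii), and it also gives (ii),
since $(Q,\delta)$ is not a ladder. The same reasoning applies to $W(Q|\delta)$, which by (ii) cannot be a proper segment of $Q$. Minimality follows by copying trees from $Q$ to $Q'$.

Suppose (iv) fails. By Fact \ref{strong}(b), the set of codes of $\Lp$-Woodin premice lies in a self-justifying system contained in $\Lambda$. Let $z_0$ code definitions of its members, and choose
$Q'$ so that $z_0$ is generic at $\delta'$. The set $X$ of $Q'$ is bounded in $\delta'$. Let $\gamma$ be its supremum, and let $Y$ be the $\Sigma$ hull of $\gamma\cup\{\delta',p\}$ in $Q'$.

Then $Y\cap\delta'=\gamma$. For if $\eta\in X$, then the ordinals below $\delta'$ which are definable in the $k$th piece from ordinals below $\eta$ have a bound in $X$. By the $\delta'$-c.c.,
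$Y[z_0]\cap Q'=Y$. Since $\ev$ is correct in the tails of $Q'$, it defines from $z_0$ a correct term for each member of the system. These terms lie in $Y[z_0]$. By Fact \ref{strong}(c), $Q'|\gamma$ is
$\Lp$-Woodin.

But $\gamma$ is a cardinal of $Q'$ which is not Woodin in $Q'$. So $Q(Q',\gamma)$ is a proper segment of $Q'$ with projectum $\gamma$, and it is not in $\Lp$. This contradicts (ii) for that segment.
\end{proof}

We now define the two sets required by Definition \ref{system}. Let $z$ be a parameter.

Call a cofinal wellfounded branch $b$ of $\cT$ \emph{approved} if either $Q(b)$ is in $\Lp$, or $Q(b)$ is a rung satisfying (i) whose pieces have the theories $t^z_k(M(\cT))$. Any two such $Q$-structures
are comparable, so at most one cofinal branch is approved. Let $\cD(z)$ consist of the projecting premice on which every putative normal tree has a wellfounded last model or a maximal approved branch. Its
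members are iterable.

The set $\cD(z)$ is $\Gamma_1$. Indeed, the second kind of approved branch exists iff all the $t^z_k$ are defined, and every real either differs from their sequence at some $k$ or describes the
$Q$-structure of a branch.

To define $\cD(z)$ for an arbitrary real $z$, we require that its first component first satisfy $\varphi^0$ at some successor level $\beta'+1\leq\alpha$. This is a $\Sigma_1$ condition. We then read all the
definitions in $J_{\beta'}$, with $\Lp$ referring to strategies in $J_{\beta'}$. The argument for iterability is unchanged.

\begin{definition}
A projecting premouse is in $\cE(z)$ if every $\Lp$-guided putative tree $\cU$ on it has the following properties.
\begin{itemize}
\item[(a)] Its last model, if it has one, is wellfounded.
\item[(b)] Suppose that $\cU$ has limit length and $M=M(\cU)$; or suppose that $M$ is a segment of the last model whose height is a limit cardinal there, bounding the extenders used. Let $\delta=o(M)$, let
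$k\geq0$, and suppose that $t^z_l(M)$ is defined for $l<k$. Then there is a model $R$ such that $Q(R,\delta)$ is in $\Lp$, or is a tight rung with $t_l=t^z_l(M)$ for $l<k$. Here $R$ is $M^\cU_c$ for a cofinal
wellfounded branch $c$ in the first case, and is the last model in the second.
\end{itemize}
\end{definition}

Apart from the hypothesis about the $t^z_l$, which is $\Sigma_1$, each instance of this is definable over $J_\beta$. So $\cE(z)$ is $\Pi_1(J_\alpha)$.

\begin{theorem}\label{comparison}
Let $z$ be valid and let $P$ be a $1$-small projecting mouse. Then $P\in\cD(z)\cap\cE(z)$, and $P$ is comparable with every $P'\in\cE(z)$ over the same base.
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{tight} and \ref{read}. For the second, coiterate $P$ and $P'$, using the strategy of $P$ and an $\Lp$-guided tree $\cU$ on $P'$. By Fact \ref{Qfact} it is enough to
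reach comparable models.

Consider a limit stage, with common part $M$ of height $\delta$. Let $Q$ be the $Q$-structure on the $P$ side. If both sides have $Q$-structures in $\Lp$, we continue as in Lemma \ref{step}. If exactly one side
does, then its $Q$-structure is a proper segment of the other one. It is therefore the whole model on its side, and we are done.

So suppose that $Q$ is not in $\Lp$, and that the first alternative of (b) is unavailable for $\cU$. By Lemma \ref{tight}, $Q$ is tight. By (ii) it is the whole model on the $P$ side. By Lemma \ref{read}, for
each $k$ there is a model $R_k$ as in (b) which is a tight rung, and which agrees with $Q$ on the first $k$ pieces. If $\cU$ has a last model, then that model has the same pieces as $Q$, so it equals $Q$. We may
therefore assume that $R_k=M^\cU_{c_k}$. We will show that the branches $c_k$ converge to a branch whose model is $Q$.

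Since $Q$ is not a ladder, some fact true in one of its pieces does not reflect. Let its parameter lie in $M|\eta$, where $\eta$ is a cardinal. For large $k$ the same fact holds in $R_k$, and it fails to reflect
there too. By (iii), $\rho_{m+1}(R_k)\leq\eta$. We consider only these $k$. Write $M_\zeta$ and $E_\zeta$ for the models and extenders of $\cU$, and fix $\zeta_0$ with $\nu(E_{\zeta_0})>\max(\eta,\delta^-)$.

\claim1{No node of $c_k$ whose predecessor is above $\zeta_0$ drops in model or degree.}

Consider the last drop, and let $\epsilon$ be the predecessor of the node where it occurs. The model $M^*$ to which the extender is applied has $\rho_{m+1}(M^*)=\rho_{m+1}(R_k)\leq\eta$. Suppose
$\epsilon>\zeta_0$. Then $\lh(E_{\zeta_0})$ is a cardinal of $M_\epsilon$, so $M^*$ is not a proper segment of $M_\epsilon$. If only the degree drops, then $M_\epsilon$ has degree above $m$, and so
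$\rho_{m+1}(M_\epsilon)\geq\nu(E_{\zeta_0})$. This is also impossible.

\smallskip
For $\gamma\in[\nu(E_{\zeta_0}),\delta)$, let $\zeta(\gamma)$ be the least $\zeta$ with $\gamma<\nu(E_\zeta)$. Let $X_l$ be computed in $Q$.

\claim2{If $\gamma\in X_l$, $\gamma\geq\nu(E_{\zeta_0})$ and $l<k$, then $\zeta(\gamma)\in c_k$.}

Let $i$ be the branch embedding into $R_k$, starting with the extender which leads to the first node of $c_k$ above $\zeta_0$. By Claim 1 it is an $m$-embedding. By tameness its critical point is above $\delta^-$.
Its range contains $p$ and $\delta$, and therefore contains $\gamma$.

Let $\zeta+1$ be the least node of $c_k$ above $\zeta(\gamma)$, and let $\epsilon\leq\zeta(\gamma)$ be its predecessor. If $\epsilon<\zeta(\gamma)$, then
$$\crit(E_\zeta)<\nu(E_\epsilon)\leq\gamma<\nu(E_\zeta).$$
But the range of $i$ omits the interval $[\crit(E_\zeta),\nu(E_\zeta))$. So $\epsilon=\zeta(\gamma)$.

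\smallskip
Since $X$ is cofinal in $\delta$, the nodes $\zeta(\gamma)$ for $\gamma\in X$ generate a cofinal branch $c$. Each node of $c$ lies on $c_k$ for all large $k$. By Claim 1, $c$ has only finitely many drops, so the direct
limit $M_c$ is defined.

\claim3{$M_c\cong Q$.}

Let $\zeta\in c$ be above $\zeta_0$. For large $k$, the model $M_\zeta$ embeds into $R_k$. The preimages $\delta_\zeta$ and $p_\zeta$ of $\delta$ and $p$ do not depend on $k$: they are the next Woodin cardinal after
$\delta^-$, and the part of the standard parameter above the Woodin cardinals. Since $R_k$ is tight, elementarity gives three facts. The model $M_\zeta$ is generated by $\delta_\zeta\cup\{\delta_\zeta,p_\zeta\}$, its
pieces are cofinal, and its own set $X$ is cofinal in $\delta_\zeta$.

Given $u\in M$, take $\zeta\in c$ so large that no extender applied after $\zeta$ moves $u$. A $\Sigma$ fact about $u$ holds in $M_\zeta$ iff it holds in some piece of $M_\zeta$. If it holds in the $l$th piece, then it
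holds in the $l$th piece of $R_k$ for large $k$, and hence in $Q$. Conversely, a fact true in $Q$ is true in $R_k$ for all large $k$, and hence in $M_\zeta$.

In particular, for each $l$, the supremum of $X_l$ as computed in $M_\zeta$ is eventually the one computed in $Q$. So $\delta$ is the image of $\delta_\zeta$ in $M_c$. Thus $M_c$ and $Q$ are both generated by
$\delta\cup\{\delta,p\}$, and they have the same $\Sigma$ theory in these parameters.

\smallskip
So $c$ is wellfounded, and the coiteration ends with equal models.
\end{proof}

\begin{note}
The obstacle identified in \cite[\S7]{Ru1} was a limit branch which might drop infinitely often. In the proof above, late drops on the approximating branches would make every fact about $Q$ reflect. So they occur only in
the presence of a ladder, and by Section \ref{correct} a ladder is already strong enough for our purposes.
\end{note}

Sections \ref{correct} and \ref{comp} together show that the ladders form a $1$-system.

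\section{Conclusions}\label{concl}

We can now combine the two halves of the argument. The next theorem also identifies the mouse.

\begin{theorem}\label{exact}
Let $\alpha$ be projective-like, and suppose that $\cof(\alpha)>\omega$ or that $\alpha$ immediately follows a strong gap. Let $n\geq1$, and suppose $\Aa n\neq\Aa0$. Then there is an $n$-big $\omega$-mouse, and if $N$ is the
least one, then $\Aa n=\R\cap N$.
\end{theorem}

\begin{proof}
There is an $n$-system, by Lemma \ref{step}. We start from level $0$ in the first case, and from the ladders in the second. Fix $x_0\in\Aa n\setminus\Aa0$.

\claim1{Every real which is definable over an $n$-small $\omega$-mouse $P$ is in $\Aa n$.}

If $n$ is even, then $P$ is the only member of $\cD$ over $\emptyset$ with height $o(P)$. If $n$ is odd and $z$ is valid, then $P$ is the only such member of $\cE(z)$. This proves the claim, except when $\alpha=\beta+1$ and $n=1$.
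In that case we need a nonempty set of valid parameters which is $\Sa1$ in a countable ordinal.

There are a countable $\xi$ and a $\Sigma_1$ formula $\varphi$ such that, for each code $w$ of $\xi$,
$$x_0(i)=j\iff J_\alpha\models\forall y\,\varphi(i,j,w,y).$$
By Fact \ref{strong}(a), $x_0\notin\OD^\beta$. So for each $w$, some true instance of the right side fails in $J_\beta$. The reals $y$ for which it fails there are those for which it fails in every $J_\eta$ with $\eta<\alpha$.
They give a nonempty $\Pi_1(w)$ set of names. Also $W(\emptyset)$ exists, because $x_0$ lies in a mouse and $x_0\notin\Lp(\emptyset)$. Theorem \ref{cert} now supplies the required set of valid parameters.

\smallskip
The ordinal $\alpha$ is the first level at which $x_0$ is ordinal definable. So $\OD^\alpha$ is a countable set which is $\Delta_1$ over $L(\R)$ in $x_0$. By the basis theorem for $\Sigma_1(L(\R))$ \cite{St1}, some real outside it is
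ordinal definable from $x_0$, and hence ordinal definable. This real lies in a mouse. By Claim 1 there is therefore an $n$-big $\omega$-mouse. Let $N$ be the least. Every real of $N$ is definable over a projecting proper segment, so
$\R\cap N\subseteq\Aa n$.

\claim2{$\Aa n\subseteq N$.}

Let $x\in\Aa n$. For some countable $\xi$ and some positive $\psi$ of level $n$, we have $x(i)=j$ iff $J_\alpha\models\psi(i,j,w)$, for all codes $w$ of $\xi$.

We first arrange that $\psi$ acquires no new instances above $\alpha$. Fix $k$ such that $x_0$ is $\Sigma_k$ definable over $J_\alpha$ from a countable ordinal. Only countably many levels make a new real ordinal definable by a $\Sigma_k$
formula, and $\alpha$ is one of them. So, letting $\xi$ also code the position of $\alpha$ among these levels, there is a formula $\chi$ such that $\alpha$ is least with $J_\alpha\models\chi(w)$. Replace the $\Sigma_1$ matrix of $\psi$ by the
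assertion that it holds at some stage $\nu$ of the $S$-hierarchy, where no $J_\eta$ with $\omega\eta\leq\nu$ satisfies $\chi(w)$. Now $\psi$ has the same instances in $J_\alpha$ as before, and it has just these instances in $L(\R)$.

Take an $n$-pair $(Q,\delta)$ in an iterate of $N$. Iterate its least total measure $\xi+1$ times, obtaining $Q'$. Then $\eta=(\xi^+)^{Q'}$ is a strong cutpoint. If $g$ is a generic enumeration of $Q'|\eta$, then $Q'[g]$ is an $n$-big mouse over
$e_g$, and $e_g$ computes a code $w$ of $\xi$. By clause (2) of Definition \ref{system},
$$x(i)=j\iff\text{some segment of $Q'[g]$ below its $\omega_1$ satisfies }\hat\psi(i,j,w).$$
So $x\in Q'[g]$ for every generic $g$. By mutual genericity, $x\in Q'$. Iteration adds no reals, so $x\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\Aa0$ is a mouse set by Fact \ref{woodin}(a), together with Fact \ref{strong}(a) if $\alpha$ follows a strong gap. So we may assume that $n\geq1$ and $\Aa n\neq\Aa0$. If $\cof(\alpha)>\omega$, or if $\alpha$ immediately follows a strong
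gap, apply Theorem \ref{exact}. Every other $\alpha$ is covered by Fact \ref{schl}.
\end{proof}

\end{document}
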